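\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\sca}[1]{\langle#1\rangle}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Monge and viscosity solutions in Carnot--Carath\'eodory spaces]{Monge and viscosity solutions for discontinuous Hamilton--Jacobi equations in Carnot--Carath\'eodory spaces}
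\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Monge and viscosity solutions of $H(x,Xu)=0$, where $H$ is a Borel Hamiltonian and $X$ is a family of continuous vector fields. Their equivalence for continuous $H$, known in Carnot groups, holds for all Osgood vector fields, and no weaker modulus of continuity suffices. For Borel Hamiltonians on the corresponding Carnot--Carath\'eodory spaces we determine when the equivalence persists, and we show that Monge solutions are always exactly the limits of viscosity solutions of continuous equations. We also give necessary and sufficient conditions for stability and for the solvability of the Dirichlet problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far the equivalence between Monge and viscosity solutions extends, with respect to both the geometry and the Hamiltonian. Monge solutions were introduced by Newcomb and Su \cite{NS} for eikonal equations with a lower semicontinuous right hand side. Briani and Davini \cite{BD} adapted them to Borel Hamiltonians with convex sublevel sets. Essebei, Giovannardi and Verzellesi \cite{EGV} then carried the theory to Carnot groups. They proved that Monge and viscosity solutions agree when the Hamiltonian is continuous, and for Borel Hamiltonians they obtained a Hopf--Lax formula, comparison and stability. For equations that involve only the modulus of the gradient there is a parallel theory in metric spaces, due to Liu, Shanmugalingam and Zhou \cite{LSZ1,LSZ2} and, for stability, to Liu and Wiranata \cite{LW}. Viscosity and almost everywhere subsolutions for H\"ormander vector fields are compared in \cite{CGPV}.

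We fix \emph{continuous} vector fields $X=(X_1,\dots,X_m)$ on $\rr^n$, a domain $\Om\subseteq\rr^n$ and a number $\alpha>1$, and we consider the equation
\begin{equation}\tag{H-J}\label{HJ}
H(x,Xu)=0.
\end{equation}
Let $D_r$ be the closed ball of radius $r$ about the origin of $\rr^m$. Following \cite{BD,EGV}, we work in the class $\HH$ of all $H:\Om\times\rr^m\to\rr$ such that
\begin{itemize}
\item[$(\mathrm H_1)$] $H$ is a Borel function;
\item[$(\mathrm H_2)$] each set $Z(x):=\{p: H(x,p)\le0\}$ is closed and convex, with boundary $\{p:H(x,p)=0\}$;
\item[$(\mathrm H_3)$] $D_{1/\alpha}\subseteq Z(x)\subseteq D_\alpha$ for all $x\in\Om$.
\end{itemize}
Write $X_a=\sum_i a_iX_i$ for $a\in\rr^m$. A \emph{horizontal curve} is an absolutely continuous $\ga:[0,T]\to\rr^n$, together with a \emph{control} $a\in L^\infty((0,T),\rr^m)$, such that $\dot\ga(t)=X_{a(t)}(\ga(t))$ a.e. The control is part of the data, since the vector fields may be linearly dependent. We set
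\[
\sigma_H(x,a)=\max_{p\in Z(x)}\sca{-p,a},\qquad \ell(\ga)=\int_0^T|a|\,dt,\qquad J_H(\ga)=\int_0^T\sigma_H(\ga,a)\,dt.
\]
The \emph{Carnot--Carath\'eodory distance} $d_\Om(x,y)$ and the \emph{optical length function} $d_H(x,y)$ are the infima of $\ell$ and of $J_H$ over the horizontal curves in $\Om$ from $x$ to $y$. They may be infinite.

\begin{definition}[Monge solution]
Let $U\subseteq\Om$ be open. A function $u\in C(U)$ is a \emph{Monge subsolution} (resp. \emph{supersolution}) for $H$ if, at every $x_0\in U$,
\begin{equation}\label{monge}
\liminf_{0<d_\Om(x_0,x)\to0}\frac{u(x)-u(x_0)+d_H(x_0,x)}{d_\Om(x_0,x)}\ge0\qquad(\text{resp. }\le0).
\end{equation}
It is a \emph{Monge solution} if it is both. The lower limit is $+\infty$ when $x_0$ is $d_\Om$-isolated.
\end{definition}

Two conditions on $X$ will appear. Neither is assumed unless we say so.
\begin{itemize}
\item[(U)] Horizontal curves in $\Om$ with the same control and the same initial point coincide.
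\item[(C)] For every $x\in\Om$, $d_\Om(x,y)\to0$ as $y\to x$.
\end{itemize}
Both hold for smooth H\"ormander vector fields. In Carnot groups the definition above is that of \cite{EGV}. By a \emph{modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. By Osgood's theorem, (U) holds if $X$ locally admits a multiple of $\omega$ as modulus of continuity and
\begin{equation}\label{osgood}
\int_0^1\frac{dr}{\omega(r)}=\infty.
\end{equation}
It also holds for triangular systems such as $\partial_1,\ \lambda(x_1)\partial_2$, with $\lambda$ merely continuous.

Our first result contains the equivalence theorem \cite[Theorem 1.2]{EGV}. It requires no group law, no bracket condition and no connectivity, and each half uses only one semicontinuity of $H$.

\begin{theorem}[Equivalence]\label{equiv}
Let $H\in\HH$, and let $U\subseteq\Om$ be open.
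\begin{itemize}
\item[(i)] If $H$ is upper semicontinuous, Monge and viscosity supersolutions in $U$ coincide.
\item[(ii)] If $H$ is lower semicontinuous and {\rm(U)} holds, Monge and viscosity subsolutions in $U$ coincide.
\item[(iii)] Let $\omega$ be any modulus which violates \eqref{osgood}. There are two pointwise independent vector fields on $\rr^3$, satisfying {\rm(C)} and locally admitting a multiple of $\omega$ as modulus of continuity, for which $|Xu|=1$ has a viscosity solution that is not a Monge subsolution.
\end{itemize}
\end{theorem}

Thus a modulus guarantees the equivalence for all continuous Hamiltonians if and only if it satisfies \eqref{osgood}. In particular, Lipschitz vector fields are allowed, but no H\"older exponent below $1$ suffices.

We next drop all continuity of $H$. The standard viscosity notion is then that of Ishii \cite{I}. Normalize $H$ so that $H(x,\cdot)+1$ is the Minkowski gauge of $Z(x)$, which does not affect Monge solutions, and let $H_*\le H^*$ be its semicontinuous envelopes. An \emph{Ishii subsolution} is a viscosity subsolution for $H_*$, and an \emph{Ishii supersolution} is a viscosity supersolution for $H^*$. We always have $H^*\in\HH$. We have $H_*\in\HH$ when $H_*$ is convex in $p$, for instance for the equations $|Xu|=f(x)$.

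\begin{theorem}[Ishii solutions]\label{ishii}
Assume {\rm(U)} and {\rm(C)}, and let $H\in\HH$ be normalized as above. The following are equivalent.
\begin{itemize}
\item[(a)] On every open subset of $\Om$, the Monge subsolutions are the Ishii subsolutions and the Monge supersolutions are the Ishii supersolutions.
\item[(b)] We have $d_H=d_{H^*}$. Moreover, if $V\Subset\Om$ is open and $u,v\in C(\overline V)$ are an Ishii subsolution and an Ishii supersolution in $V$ with $u\le v$ on $\partial V$, then $u\le v$ in $V$.
\end{itemize}
If $H_*$ is convex in $p$, they are also equivalent to
\begin{itemize}
\item[(c)] $d_{H_*}=d_{H^*}$.
\end{itemize}
\end{theorem}

Condition (c) is close in spirit to the uniqueness criteria of Soravia \cite{S} for discontinuous Lagrangians. It can fail, for example for $|\nabla u|=f$ in the plane with $f=1$ on a line and $f=2$ elsewhere. The following form of the equivalence holds for every Borel Hamiltonian. It says that the Monge theory is exactly the completion of the continuous viscosity theory.

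\begin{theorem}[Monge solutions as limits]\label{limits}
Assume {\rm(U)} and {\rm(C)}. For every $H\in\HH$ there are continuous $H_k\in\HH$ such that
\begin{itemize}
\item[$(*)$] $u\in C(\Om)$ is a Monge solution for $H$ if and only if, in every open $V\Subset\Om$, it is the locally uniform limit of viscosity solutions $u_k$ of $H_k(x,Xu_k)=0$.
\end{itemize}
Conversely, every sequence of continuous Hamiltonians in $\HH$ has a subsequence which satisfies $(*)$ for some $H\in\HH$.
\end{theorem}

We deduce this from a compactness theorem. Write $H_k\rightsquigarrow H$ if every point of $\Om$ has a neighbourhood $W$ such that $d_{H_k}\to d_H$ uniformly on $W\times W$. The stability theorems \cite[Theorem 6.4]{BD} and \cite[Theorem 1.5]{EGV} assume that the optical length functions converge to that of a given Hamiltonian. We show that, near the diagonal, this always happens along a subsequence, and that it is necessary for stability.

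\begin{theorem}[Compactness and stability]\label{stab}
Assume {\rm(C)}.
\begin{itemize}
\item[(i)] Every sequence in $\HH$ has a subsequence such that $H_k\rightsquigarrow H$ for some $H\in\HH$.
\item[(ii)] For every $H\in\HH$ there are continuous $H_k\in\HH$ with $H_k\rightsquigarrow H$.
\item[(iii)] Let $H_k,H\in\HH$. Then $H_k\rightsquigarrow H$ if and only if, on every open subset of $\Om$ and along every subsequence, locally uniform limits of Monge solutions for $H_k$ are Monge solutions for $H$.
\end{itemize}
\end{theorem}

In the Euclidean case, (ii) is essentially the approximation theorem of Davini \cite{D}. The delicate statement is (i). Length distances are usually represented through their metric derivative; see \cite{D} and, for symmetric distances on Carnot groups, \cite{EP}. However, $d_H$ depends on the values of $H$ on null sets, and $(\mathrm H_2)$ asks for convexity at \emph{every} point. A metric derivative need not have this property: consider the origin of the plane, with weight $1$ on the two axes and $2$ elsewhere. We construct the limit Hamiltonian from the following result instead.

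\begin{theorem}[Chain rule]\label{chain}
Let $L>0$, and let $u\in C(\Om)$ satisfy $|u(x)-u(y)|\le L\,d_\Om(x,y)$. There is a Borel map $q:\Om\to D_L$ such that, along every horizontal curve in $\Om$,
\begin{equation}\label{cr}
(u\circ\ga)'(t)=\sca{q(\ga(t)),a(t)}\qquad\text{for a.e. }t.
\end{equation}
\end{theorem}

In the chain rule of \cite[Proposition 2.5]{PVW}, used in \cite{EGV}, the gradient depends on the curve. In theories based on a reference measure, such as \cite{BES}, a negligible family of curves is discarded. Here one map serves all curves. For the coordinate vector fields, Theorem \ref{chain} is closely related to the results on tangent fields announced in \cite{ACP}, and we claim no priority in that case. Our proof adapts the minimax argument behind Rainwater's lemma \cite{R}, whose use for families of curves we take from \cite{AM}.

Finally, we solve the Dirichlet problem without extending $H$ outside $\Om$. An \emph{exit curve} of an open set $V\subseteq\Om$ is a horizontal curve with $\ga([0,T))\subseteq V$ and $\ga(T)\in\partial V$. For a function $g$ on $\partial V$ and $x\in V$, let
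\begin{equation}\tag{H-L}\label{HL}
\TT^H_Vg(x)=\inf\{J_H(\ga)+g(\ga(T)):\ \ga\text{ is an exit curve of }V,\ \ga(0)=x\}.
\end{equation}
We call $V$ \emph{admissible} if horizontal curves in $V$ with uniformly bounded lengths and initial points stay in a bounded set. Bounded open sets are admissible, and so are all open subsets of a Carnot group.

\begin{theorem}[Dirichlet problem]\label{dir}
Let $\Om\ne\rr^n$ be admissible, and assume {\rm(C)} with $\rr^n$ in place of $\Om$. Let $H\in\HH$, and let $g\in C(\partial\Om)$ be bounded below. There is a Monge solution in $C(\overline\Om)$ equal to $g$ on $\partial\Om$ if and only if
\begin{equation}\label{compat}
g(x)-g(y)\le\liminf_{\Om\times\Om\ni(x',y')\to(x,y)}d_H(x',y')\qquad\text{for all }x,y\in\partial\Om.
\end{equation}
In that case $\TT^H_\Om g$ is the only such solution which is bounded below.
\end{theorem}

Section \ref{prel} collects elementary facts. Section \ref{dpp} characterizes Monge subsolutions and supersolutions and proves Theorem \ref{dir}. Theorems \ref{equiv} and \ref{ishii} are proved in Section \ref{visc}, Theorem \ref{chain} in Section \ref{chainsec}, and Theorems \ref{stab} and \ref{limits} in Section \ref{last}.

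\section{Preliminaries}\label{prel}

Throughout, $U$ and $V$ are open subsets of $\Om$, $B_r(x)$ is an open Euclidean ball, and $H\in\HH$.

\subsection{Support functions}
By $(\mathrm H_2)$ the interior of $Z(x)$ is $\{H(x,\cdot)<0\}$, so
\[
\sigma_H(x,a)=\sup\{\sca{-p,a}:p\in\mathbb Q^m,\ H(x,p)<0\}.
\]
Hence $\sigma_H$ is Borel, and it is lower semicontinuous when $H$ is upper semicontinuous. When $H$ is lower semicontinuous, $Z$ has closed graph, so $\sigma_H$ is upper semicontinuous. Each $\sigma_H(x,\cdot)$ is sublinear and $\alpha$-Lipschitz, and
\begin{gather}
\alpha^{-1}|a|\le\sigma_H(x,a)\le\alpha|a|,\qquad \alpha^{-1}d_\Om\le d_H\le\alpha\, d_\Om,\label{bounds}\\
H(x,p)\le0\iff\sca{-p,a}\le\sigma_H(x,a)\ \text{ for all }a\in\rr^m.\label{polar}
\end{gather}
Conversely, let $s(x,a)$ be Borel and sublinear in $a$, with $\alpha^{-1}|a|\le s(x,a)\le\alpha|a|$. Then
\begin{equation}\label{Hs}
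H[s](x,p):=\max_{|a|=1}\{\sca{-p,a}-s(x,a)\}
\end{equation}
belongs to $\HH$, and $\sigma_{H[s]}=s$. It is upper semicontinuous if $s$ is lower semicontinuous, and continuous if $s$ is continuous.

\subsection{Horizontal curves}
The functionals $\ell$ and $J_H$ are invariant under increasing bi-Lipschitz changes of parameter. Let $f\ge0$ be bounded and measurable on $[0,T]$, with $\int f<L$. Choose $c>0$ with $\int(f+c)=L$. The new parameter $\tau=L^{-1}\int_0^t(f+c)$ runs over $[0,1]$, and $f\,dt/d\tau\le L$. For example, a curve with $J_H(\ga)<L$ can be parametrized on $[0,1]$ so that $\sigma_H(\ga,a)\le L$.

\begin{lemma}\label{closed}
Let $\eta_k:[0,T]\to\rr^n$ be absolutely continuous, with $\dot\eta_k=X_{a_k}(\xi_k)+b_k$. Suppose that $\eta_k\to\ga$, $\xi_k\to\ga$ and $b_k\to0$ uniformly, and that $a_k\to a$ weakly$^*$ in $L^\infty$. Then $\ga$ is horizontal with control $a$.
\end{lemma}
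\begin{proof}
Since $X_i(\xi_k)\to X_i(\ga)$ uniformly, we can pass to the limit in the integrated equation.
\end{proof}

\begin{lemma}\label{conf}
Let $Q\subset U$ be compact. There are $\rho,M>0$ and a compact $Q'\subset U$, independent of $H$, with the following property. If $d_\Om(x,y)\le\rho$ and $x$ or $y$ lies in $Q$, then $|x-y|\le Md_\Om(x,y)$, and $d_H(x,y)$ can be computed using only curves in $Q'$.
\end{lemma}
\begin{proof}
Let $Q'\subset U$ be a closed $r$-neighbourhood of $Q$, and let $M>|X_a|$ on $Q'$ for all $|a|\le1$. A curve with an endpoint in $Q$ and with $\ell(\ga)\le r/M$ stays in $Q'$, and its Euclidean length is at most $M\ell(\ga)$. By \eqref{bounds}, we can take $\rho=r/(2\alpha^2M)$.
\end{proof}

In particular, \eqref{monge} is a local condition. Suppose now that (C) holds. Then $d_\Om$ is finite, because $\Om$ is connected, and continuous. The functions $d_H$, $H\in\HH$, are equicontinuous, since
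\begin{equation}\label{equic}
|d_H(x,y)-d_H(x',y')|\le\alpha\,d_\Om(x,x')+\alpha\,d_\Om(y,y').
\end{equation}
By Lemma \ref{conf}, each point of $U$ has an open neighbourhood $W\Subset U$ such that all the numbers $d_H(x,y)$, with $x,y\in W$ and $H\in\HH$, can be computed using curves in one compact subset of $U$. We call such a set $W$ \emph{small in $U$}.

\subsection{Viscosity solutions}
Let $C^1_X(U)$ consist of those $\varphi\in C(U)$ for which there is $X\varphi\in C(U,\rr^m)$ such that
\[
\varphi(\ga(T))-\varphi(\ga(0))=\int_0^T\sca{X\varphi(\ga),a}\,dt
\]
along all horizontal curves in $U$. This class contains $C^1(U)$, and in a Carnot group it is the usual one. By Peano's theorem, a curve with any prescribed constant control issues from each point. Hence $X\varphi$ is unique, and it vanishes at the local extrema of $\varphi$.

A function $u\in C(U)$ is a \emph{viscosity subsolution} if $H(x,X\varphi(x))\le0$ whenever $\varphi\in C^1_X(U)$ and $u-\varphi$ has a local maximum at $x$. It is a \emph{viscosity supersolution} if $H(x,X\varphi(x))\ge0$ whenever $u-\varphi$ has a local minimum at $x$. Our proofs show that Theorem \ref{equiv} also holds if only $C^\infty$ test functions are used.

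\section{An intrinsic Hopf--Lax formula for the Dirichlet problem}\label{dpp}

We first turn \eqref{monge} into dynamic programming inequalities. Such characterizations are known in other settings \cite{BD,EGV,LSZ2}. In particular, Proposition \ref{super} is the analogue of the description by spheres in \cite[Section 2]{LW}, and as there the proof rests on the idea of Ekeland's principle.

\begin{proposition}\label{sub}
A function $u\in C(U)$ is a Monge subsolution if and only if $u(\ga(0))-u(\ga(T))\le J_H(\ga)$ for every horizontal curve $\ga$ in $U$.
\end{proposition}
\begin{proof}
The condition is sufficient by Lemma \ref{conf}. Conversely, let $u$ be a subsolution, and put $f(t)=u(\ga(t))+J_H(\ga|_{[0,t]})$. Since $d_\Om(\ga(t),\ga(t+h))\le\|a\|_\infty h$, at every $t<T$ we have
\[
f(t+h)-f(t)\ge u(\ga(t+h))-u(\ga(t))+d_H(\ga(t),\ga(t+h))\ge-o(h)\qquad\text{as }h\downarrow0.
\]
A continuous function whose lower right Dini derivative is everywhere nonnegative is nondecreasing. Hence $f(0)\le f(T)$.
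\end{proof}

\begin{lemma}\label{descent}
Let $V$ be admissible, and let $v\in C(\overline V)$ be bounded below and a Monge supersolution in $V$. Then $v\ge\TT^H_Vv$ in $V$.
\end{lemma}
\begin{proof}
Fix $x_0\in V$ and $\theta\in(0,1)$. For $x\in V$, let $A(x)$ be the set of endpoints $\ga(T)$ of horizontal curves such that
\[
\ga(0)=x,\qquad\ga([0,T))\subseteq V,\qquad v(\ga(T))+\theta J_H(\ga)\le v(x).
\]
Then $x\in A(x)$, and $A(y)\subseteq A(x)$ for $y\in A(x)\cap V$. We claim that $A(x_0)$ meets $\partial V$.

Suppose that $A(x_0)\subseteq V$. Choose inductively $x_{j+1}\in A(x_j)$ with $v(x_{j+1})<\inf_{A(x_j)}v+2^{-j}$, and let $\ga_j$ be corresponding curves. Then $\theta\sum_jJ_H(\ga_j)\le v(x_0)-\inf v$. Parametrize $\ga_j$ with $|a|\le1$ on an interval of length $\ell(\ga_j)+2^{-j}$, and concatenate. The resulting curve is defined on a bounded interval. It is bounded because $V$ is admissible, so it is Lipschitz and has an endpoint $z=\lim x_j$. By continuity of $v$, we have $z\in A(x_j)$ for all $j$. Thus $z\in V$, and every $y\in A(z)$ satisfies
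\[
v(y)\ge\lim_j\,(v(x_{j+1})-2^{-j})=v(z).
\]
On the other hand, \eqref{monge} and \eqref{bounds} give points $y$, with $d_\Om(z,y)$ arbitrarily small, such that $v(y)+\theta d_H(z,y)<v(z)$. They belong to $A(z)$ by Lemma \ref{conf}. This contradiction proves the claim.

So some exit curve from $x_0$ satisfies $v(\ga(T))+\theta J_H(\ga)\le v(x_0)$. It follows that
\[
\TT^H_Vv(x_0)\le v(x_0)+\tfrac{1-\theta}{\theta}(v(x_0)-\inf v),
\]
and we let $\theta\to1$.
\end{proof}

\begin{corollary}[Comparison principle]\label{comp}
Let $V$ be admissible. Let $u,v\in C(\overline V)$ be a Monge subsolution and a Monge supersolution in $V$, with $v$ bounded below. If $u\le v$ on $\partial V$, then $u\le v$ in $V$.
\end{corollary}
\begin{proof}
By continuity, the inequality of Proposition \ref{sub} extends to exit curves. Hence $u\le\TT^H_Vu\le\TT^H_Vv\le v$.
\end{proof}

\begin{proposition}\label{super}
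A function $v\in C(U)$ is a Monge supersolution if and only if
\begin{equation}\label{sphere}
v(x_0)\ge\inf_{y\in\partial B_r(x_0)}\{d_H(x_0,y)+v(y)\}
\end{equation}
for every $x_0\in U$ and all small $r>0$. In that case \eqref{sphere} holds whenever $B_r(x_0)\Subset U$.
\end{proposition}
\begin{proof}
Necessity and the last assertion follow from Lemma \ref{descent}. Conversely, choose $y_r\in\partial B_r(x_0)$ with $v(y_r)-v(x_0)+d_H(x_0,y_r)\le r^2$. Since $v$ is continuous, $d_\Om(x_0,y_r)\to0$ as $r\to0$. By Lemma \ref{conf}, $r\le Md_\Om(x_0,y_r)$, so the quotient in \eqref{monge} is at most $Mr$ at $y_r$.
\end{proof}

\begin{lemma}\label{value}
Assume {\rm(C)}. If $g:\partial V\to\rr\cup\{+\infty\}$ is bounded below and $w=\TT^H_Vg$ is finite, then $w$ is a Monge solution in $V$. In particular, $d_H(\cdot,y)$ is a Monge solution in $\Om\setminus\{y\}$.
\end{lemma}
\begin{proof}
Concatenation gives $w(\ga(0))\le J_H(\ga)+w(\ga(T))$ for curves in $V$. So $w$ is continuous, by (C) and Lemma \ref{conf}, and it is a subsolution. If $B_r(x_0)\Subset V$, every exit curve from $x_0$ passes through some $y\in\partial B_r(x_0)$, and then $J_H(\ga)+g(\ga(T))\ge d_H(x_0,y)+w(y)$. This proves \eqref{sphere}. For the last assertion take $V=\Om\setminus\{y\}$, $g(y)=0$ and $g=+\infty$ on $\partial\Om$.
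\end{proof}

The next lemma shows that the solutions determine the optical length function.

\begin{lemma}\label{ident}
Assume {\rm(C)}, and let $H,K\in\HH$. Suppose that, for every $y\in\Om$, $d_K(\cdot,y)$ is a Monge solution for $H$ in $\Om\setminus\{y\}$. Then $d_K=d_H$.
\end{lemma}
\begin{proof}
Apply Proposition \ref{sub} along a curve from $x$ to $y$, up to the first time it reaches $y$. This gives $d_K\le d_H$. Conversely, let $\ga$ be a horizontal curve in $\Om$, and let $W\Subset\Om$ be an open set containing its image $E$. Put $c=\min_{\partial W\times E}d_K>0$. Lemma \ref{descent}, applied to $d_K(\cdot,y)$ in $W\setminus\{y\}$, gives
\[
d_K(x,y)\ge\min\{d_H(x,y),c\}\qquad\text{for }x,y\in E.
\]
Cutting $\ga$ into arcs with $J_K<c$, we get $d_H(\ga(0),\ga(T))\le J_K(\ga)$. Hence $d_H\le d_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dir}]
Condition \eqref{compat} is necessary by Proposition \ref{sub}, and uniqueness follows from Corollary \ref{comp}. Assume \eqref{compat}, and let $w=\TT^H_\Om g$. Any two points of $\rr^n$ are joined by a horizontal curve, so $w$ is finite. Condition (C) holds in $\Om$ by Lemma \ref{conf}. Thus $w$ is a Monge solution by Lemma \ref{value}, and $w\ge\inf g$.

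Let $\Om\ni x_k\to x\in\partial\Om$. There are horizontal curves in $\rr^n$ from $x_k$ to $x$ whose lengths, and hence whose diameters, tend to $0$. Stopping them when they first meet $\partial\Om$, we obtain $\limsup w(x_k)\le g(x)$.

For the opposite inequality, pass to a subsequence which realizes $\liminf w(x_k)$. Choose exit curves $\ga_k$ from $x_k$ to points $y_k$ with $J_H(\ga_k)+g(y_k)\le w(x_k)+1/k$. Their lengths are bounded, so by admissibility we may assume that $y_k\to y\in\partial\Om$. Pick $y_k'\in\Om$ on $\ga_k$ with $|y_k'-y_k|<1/k$. Then
\[
\liminf_k w(x_k)\ge\liminf_k d_H(x_k,y_k')+g(y)\ge g(x).\qedhere
\]
\end{proof}

\begin{remark}
The compatibility condition of \cite[Theorem 1.3]{EGV} forces $g$ to be Lipschitz for the ambient distance, and it is strictly stronger than \eqref{compat}. Take $|\nabla u|=1$ in $\Om=(-1,1)^2\setminus\{x_1\ge0,\ |x_2|\le x_1^2\}$, and let $g$ be the trace of $d_\Om(\cdot,(0,\frac12))$. Then \eqref{compat} holds, but $g(t,-t^2)-g(t,t^2)\ge t-O(t^4)$.
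\end{remark}

\section{Monge and viscosity solutions}\label{visc}

\subsection{Smooth strict subsolutions}
For continuous vector fields, convolution need not approximately commute with $X$. We therefore enlarge the class of curves before mollifying. The idea of penalizing non-horizontal directions is classical; see \cite[Appendix A]{EP} for smooth sub-Finsler structures.

\begin{lemma}\label{sandwich}
Let $H$ be upper semicontinuous. Let $F,G\subseteq Q\subset\Om$ be nonempty compact sets, $f\in C(F)$ and $g\in C(G)$. Suppose that $f(\ga(0))\le J_H(\ga)+g(\ga(T))$ for every horizontal curve in $Q$ from $F$ to $G$. Then for every $\eps>0$ there is $\varphi\in C^\infty(\rr^n)$ such that
\[
\varphi>f-\eps\ \text{ on }F,\qquad\varphi<g+\eps\ \text{ on }G,\qquad H(x,X\varphi(x))<0\ \text{ on }Q.
\]
\end{lemma}
\begin{proof}
A \emph{$k$-path} is a Lipschitz curve $\eta:[0,T]\to\rr^n$, together with bounded measurable maps $\xi,a,b$ into $Q$, $\rr^m$ and $\rr^n$ respectively, such that
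\[
\dot\eta=X_a(\xi)+b,\qquad|\xi-\eta|\le1/k\ \text{ wherever }a\ne0.
\]
Its cost is $c_k(\eta)=\int_0^T(\sigma_H(\xi,a)+k|b|)\,dt$. For $y\in\rr^n$, let $w_k(y)$ be the infimum of $c_k(\eta)+g(\eta(T))$ over all $k$-paths from $y$ to $G$. Segments with $a=0$ show that $w_k$ is finite and $k$-Lipschitz, and that $w_k\le g$ on $G$.

\textbf{Step 1.} We claim that $w_k>f-\eps$ on $F$ for some $k$. Otherwise, for every $k$ there is a $k$-path $\eta_k:[0,1]\to\rr^n$ from $F$ to $G$ with
\begin{equation}\label{bad}
c_k(\eta_k)+g(\eta_k(1))\le f(\eta_k(0))-\eps/2.
\end{equation}
The costs are bounded, so after a change of parameter $|a_k|+k|b_k|\le L$, with $L$ independent of $k$. Outside the closed $1/k$-neighbourhood of $Q$ the speed of $\eta_k$ is at most $L/k$. Hence $\dist(\eta_k(t),Q)\le(1+L)/k$. Along a subsequence, $\eta_k$ converges uniformly to a curve $\ga$ in $Q$ from $F$ to $G$, and $a_k\to a$ weakly$^*$. Redefine $\xi_k=\ga$ where $a_k=0$. Then $\xi_k\to\ga$ uniformly, and $\ga$ is horizontal with control $a$ by Lemma \ref{closed}.

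Since $\sigma_H$ is lower semicontinuous, and $\alpha$-Lipschitz in its second variable, the uniformly bounded functions
\[
e_k(t)=\max_{|z|\le L}\{\sigma_H(\ga(t),z)-\sigma_H(\xi_k(t),z)\}\ge0
\]
tend to $0$ pointwise. Convexity and dominated convergence give
\[
J_H(\ga)\le\liminf_k\int_0^1\sigma_H(\ga,a_k)\,dt\le\liminf_k\Big(c_k(\eta_k)+\int_0^1e_k\,dt\Big)=\liminf_kc_k(\eta_k).
\]
So \eqref{bad} contradicts the hypothesis.

\textbf{Step 2.} Fix such a $k$. Let $\psi$ be the convolution of $w_k$ with a standard mollifier supported in $B_r(0)$, where $r<1/(2k)$. Fix $x\in Q$ and $a\in\rr^m$. If $|y-x|<r$ and $0\le t|X_a(x)|<r$, the segment from $y$ to $y+tX_a(x)$ is a $k$-path with $\xi=x$ and $b=0$. Thus, for small $t>0$,
\[
w_k(y)\le t\sigma_H(x,a)+w_k(y+tX_a(x)).
\]
Averaging in $y$ gives $\psi(x)\le t\sigma_H(x,a)+\psi(x+tX_a(x))$. Letting $t\downarrow0$ and using \eqref{polar}, we find $X\psi(x)\in Z(x)$. It now suffices to take $\varphi=\theta\psi$, with $r$ small and $\theta<1$ close to $1$.
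\end{proof}

Taking $F=G=Q$ and $f=g=u$, and recalling Proposition \ref{sub}, we obtain the following.

\begin{corollary}\label{smooth}
Let $H$ be upper semicontinuous, let $u$ be a Monge subsolution in $U$, and let $Q\subset U$ be compact. Then $u$ is the uniform limit on $Q$ of smooth functions $\varphi_k$ with $H(x,X\varphi_k(x))<0$ on $Q$.
\end{corollary}

\subsection{Semicontinuous Hamiltonians}
For Lipschitz control systems with continuous costs, the link between viscosity inequalities and optimality principles is classical \cite{BCD}. Under our weaker assumptions we treat supersolutions with Lemma \ref{sandwich}, and subsolutions with a version of proximal aiming \cite[Chapter 4]{CLSW}.

\begin{proof}[Proof of Theorem \ref{equiv}(i)]
Let $v$ be a Monge supersolution, and let $v-\varphi$ have a local minimum at $x_0$. Suppose that $H(x_0,X\varphi(x_0))<0$. Then $H(x_0,\lambda X\varphi(x_0))<0$ for some $\lambda>1$, and by upper semicontinuity $\lambda X\varphi(x)\in Z(x)$ near $x_0$. By \eqref{polar} and Lemma \ref{conf}, $\lambda(\varphi(x_0)-\varphi(x))\le d_H(x_0,x)$ when $d_\Om(x_0,x)$ is small. For such $x$,
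\[
v(x)-v(x_0)+d_H(x_0,x)\ge(1-\lambda^{-1})\,d_H(x_0,x),
\]
which contradicts \eqref{monge}.

Conversely, let $v$ be a viscosity supersolution. Suppose that \eqref{sphere} fails for a ball $B=B_r(x_0)\Subset U$, so that for some $\eps>0$
\[
v(x_0)+2\eps\le d_H(x_0,y)+v(y)\qquad\text{for all }y\in\partial B.
\]
Apply Lemma \ref{sandwich} with $Q=\overline B$, $F=\{x_0\}$, $f=v(x_0)+2\eps$, $G=\partial B$ and $g=v$. Then $v-\varphi<-\eps$ at $x_0$, while $v-\varphi>-\eps$ on $\partial B$. So $v-\varphi$ has a local minimum at some $x\in B$, where $H(x,X\varphi(x))<0$. This is a contradiction, and Proposition \ref{super} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}(ii)]
Let $u$ be a Monge subsolution, and let $u-\varphi$ have a local maximum at $x_0$. If $\ga$ issues from $x_0$ with constant control $a$, then for small $t$
\[
\varphi(x_0)-\varphi(\ga(t))\le u(x_0)-u(\ga(t))\le\int_0^t\sigma_H(\ga(s),a)\,ds.
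\]
Since $\sigma_H$ is upper semicontinuous, $\sca{-X\varphi(x_0),a}\le\sigma_H(x_0,a)$. By \eqref{polar}, $u$ is a viscosity subsolution.

Conversely, let $u$ be a viscosity subsolution, and let $\ga$ be a horizontal curve in $U$ with $|a|\le1$. We verify the inequality of Proposition \ref{sub}. After subdividing $\ga$, we may assume that $Q=\overline{B_{2r}(\ga(0))}\subset U$ and $MT\le r$, where $M$ bounds $|X_b|$ on $Q$ for $|b|\le1$. For a large integer $N$, set $\eps=N^{-1/2}$ and
\[
u_N(y)=\max_{x\in Q}\Big\{u(x)-\frac{|x-y|^2}{2\eps}\Big\}.
\]
If $|y-\ga(0)|\le r$, a maximum point $x$ satisfies $|x-y|^2\le4\eps\max_Q|u|$. Hence $x$ is interior to $Q$, and $u_N\to u$ uniformly on $\overline{B_r(\ga(0))}$. The viscosity inequality at $x$ says that $-\eps^{-1}\sca{x-y,X_b(x)}\le\sigma_H(x,b)$ for all $b\in\rr^m$. Using $x$ as a competitor, we deduce that
\begin{equation}\label{aim}
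u_N(y)-u_N(y+X_b(x))\le\sigma_H(x,b)+\frac{M^2|b|^2}{2\eps}.
\end{equation}

Let $t_j=jT/N$ and $\eta_N(0)=\ga(0)$. Inductively, on $[t_j,t_{j+1})$ let $\xi_N$ be constant and equal to a maximum point for $y=\eta_N(t_j)$, and let $\dot\eta_N=X_{a(t)}(\xi_N)$. The curve $\eta_N$ is $M$-Lipschitz, so it stays in $\overline{B_r(\ga(0))}$. Apply \eqref{aim} with $b=\int_{t_j}^{t_{j+1}}a\,dt$, use the sublinearity of $\sigma_H$, and sum over $j$:
\[
u_N(\ga(0))-u_N(\eta_N(T))\le\int_0^T\sigma_H(\xi_N,a)\,dt+\frac{M^2T^2}{2\sqrt N}.
\]
We have $\xi_N-\eta_N\to0$ uniformly. By Lemma \ref{closed}, a subsequence of $\eta_N$ converges uniformly to a horizontal curve which starts at $\ga(0)$ and has control $a$. By (U), this curve is $\ga$. The upper semicontinuity of $\sigma_H$ and Fatou's lemma now give $u(\ga(0))-u(\ga(T))\le J_H(\ga)$.
\end{proof}

\begin{remark}
The two semicontinuity assumptions cannot be exchanged. Consider $|u'|=f$ on $\rr$, with $f=1$ off the origin. Then $u(x)=x$ is a Monge solution for any value $f(0)>0$. It is not a viscosity subsolution if $f(0)<1$, and it is not a viscosity supersolution if $f(0)>1$.
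\end{remark}

\begin{proof}[Proof of Theorem \ref{equiv}(iii)]
Let $l_0=1$, and choose $0<l_j<l_{j-1}/3$ with $\int_0^{l_j}dr/\omega(r)\le4^{-j}$ for $j\ge1$. Let $E\subset[0,1]$ be the symmetric Cantor set whose $j$-th generation consists of $2^j$ intervals of length $l_j$. It is a null set. The function $\lambda(z)=\omega(\dist(z,E))$ has modulus $\omega$. Summing over the gaps of $E$, we find
\[
\int_0^1\frac{dz}{\lambda(z)}\le\sum_{j\ge0}2^{j+1}\int_0^{l_j}\frac{dr}{\omega(r)}<\infty.
\]
In the coordinates $(x,y,z)$ of $\rr^3$, define
\[
X_1=\partial_x,\qquad X_2=\partial_y+x\lambda(z)\partial_z.
\]
These vector fields are pointwise independent and have the required regularity.

We check (C). Since $\omega$ grows at most linearly, $\zeta(z)=\int_0^zds/\lambda(s)$ is a homeomorphism of $\rr$. Its inverse $\beta$ is $C^1$, with $\beta'=\lambda\circ\beta$. This is clear off $\zeta(E)$, and at $z\in E$ it follows from $|\zeta(z')-\zeta(z)|\ge|z'-z|/\omega(|z'-z|)$. So the homeomorphism $(x,y,t)\mapsto(x,y,\beta(t))$ maps horizontal curves of the Heisenberg fields $\partial_x,\ \partial_y+x\partial_t$ to horizontal curves of $X$ with the same controls. Since the Heisenberg fields satisfy (C), so does $X$.

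Let $c$ be the Cantor function of $E$. It is continuous on $\rr$, nonconstant, and locally constant off $E$. Set $u=x+c(z)$. From every point $P=(x,y,z)$, and for every $b\in\rr^2$, there issues a curve with constant control $b$ such that $u(\ga(t))=u(P)+b_1t$ for small $t\ge0$. Indeed, any curve with control $b$ will do if $z\notin E$, and the line $P+t(b_1,b_2,0)$ will do if $z\in E$. Consequently $X\varphi(P)=(1,0)$ whenever $u-\varphi$ has a local extremum at $P$. Thus $u$ is a viscosity solution of $|Xu|=1$.

Suppose that $u$ is a Monge subsolution. Proposition \ref{sub}, applied to the horizontal curve $t\mapsto(1,t,\beta(t))$ and to its reverse, shows that $c\circ\beta$ is Lipschitz. But $c\circ\beta$ is nonconstant, and it is locally constant off $\zeta(E)$, which is a null set because $\zeta$ is locally absolutely continuous. This is impossible.
\end{proof}

\subsection{Borel Hamiltonians}

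\begin{proof}[Proof of Theorem \ref{ishii}]
By Theorem \ref{equiv}(i), the Ishii supersolutions are exactly the Monge supersolutions for $H^*$. Moreover, every Monge subsolution $u$ for $H^*$ is an Ishii subsolution. Indeed, let $u-\psi$ have a local maximum at $x_0$. We may take it to be strict, by adding $|x-x_0|^2$ to $\psi$. Let $\varphi_k$ be given by Corollary \ref{smooth} for $H^*$, on a closed ball about $x_0$. Then $\varphi_k-\psi$ has local maxima $x_k\to x_0$, and
\[
H_*(x_k,X\psi(x_k))\le H^*(x_k,X\varphi_k(x_k))<0.
\]
By lower semicontinuity, $H_*(x_0,X\psi(x_0))\le0$.

(a)$\Rightarrow$(b). The comparison principle follows from Corollary \ref{comp}. By Lemma \ref{value} and the preceding paragraph, $d_{H^*}(\cdot,y)$ is an Ishii solution in $\Om\setminus\{y\}$. By (a) it is a Monge solution for $H$, so $d_{H^*}=d_H$ by Lemma \ref{ident}.

(b)$\Rightarrow$(a). Since $d_H=d_{H^*}$, it only remains to show that an Ishii subsolution $u$ in $U$ is a Monge subsolution. Such a $u$ is a viscosity subsolution of $|Xu|=\alpha$. Let $Q\subset U$ be a compact neighbourhood of a point $x_0$. By Theorem \ref{equiv}(ii), Proposition \ref{sub} and Lemma \ref{conf}, there is $r>0$ such that, for every $y\in Q$,
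\[
V:=\{0<d_H(\cdot,y)<2r\}\Subset U\qquad\text{and}\qquad u\le u(y)+\alpha^2d_H(\cdot,y)\ \text{ on }\overline V.
\]
Write $d=d_H(\cdot,y)$, and set $v=u(y)+d+2\alpha^2(d-r)^+$. Then $u\le v$ on $\partial V$. At any $x_1\in V$, the supersolution inequality for $d$ is realized along points $x$ with $d(x)<d(x_1)$. For these points $v(x)-v(x_1)\le d(x)-d(x_1)$. So $v$ is a Monge supersolution in $V$, hence an Ishii supersolution, and (b) gives $u\le v$ in $V$. In particular $u(x_0)\le u(y)+d_H(x_0,y)$ for all $y\in Q$ with $d_H(x_0,y)\le r$. This yields the subsolution inequality at $x_0$.

Finally, let $H_*$ be convex in $p$. By Theorem \ref{equiv}(ii), the Ishii subsolutions are the Monge subsolutions for $H_*$. Since $d_{H^*}\le d_H\le d_{H_*}$, (c) implies (a). If (a) holds, then $d_{H_*}(\cdot,y)$ is a Monge subsolution for $H$ in $\Om$. By Proposition \ref{sub} and (b), $d_{H_*}\le d_H=d_{H^*}$.
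\end{proof}

\section{A chain rule along every horizontal curve}\label{chainsec}

We use the following case of the minimax theorem \cite{F}. Let $\Phi$ be a convex set, and let $\mathcal P$ be a compact convex subset of a Hausdorff topological vector space. If $\Lambda:\Phi\times\mathcal P\to\rr$ is affine in each variable and upper semicontinuous in the second, then $\inf_\Phi\sup_{\mathcal P}\Lambda=\sup_{\mathcal P}\inf_\Phi\Lambda$.

Weak compactness gives a gradient along almost every curve, for any fixed measure on curves. The minimax theorem will remove the dependence on the measure.

\begin{proof}[Proof of Theorem \ref{chain}]
We may assume that $L=1$. Until Step 4, we fix a nonempty compact set $Q\subset\Om$ and $\eps>0$. Choose $p_1,\dots,p_N\in D_1$ such that the open balls of radius $\eps$ about them cover $D_1$.

Let $\Gamma$ be the set of horizontal curves $(\ga,a)$ in $Q$, defined on $[0,1]$, with $|a|\le1$. We equip it with uniform convergence of $\ga$ and weak$^*$ convergence of $a$. It is compact and metrizable, by Lemma \ref{closed}. Let $\Gamma_i$ be the set of triples $(\ga,a,S)$ such that $(\ga,a)\in\Gamma$, the set $S\subseteq[0,1]$ is nonempty and compact, and
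\begin{equation}\label{frag}
u(\ga(t))-u(\ga(s))-\int_s^t\sca{p_i,a}\,d\tau\ge\eps(t-s)\qquad\text{for all }s<t\text{ in }S.
\end{equation}
With the Hausdorff metric on the sets $S$, this is a closed condition. So $\Gamma_i$ is compact and metrizable. It is nonempty, since $S$ may be a single point. For $0\le\phi\in C(Q)$, the function
\[
I_\phi(\ga,a,S)=\int_S\phi(\ga(t))\,dt
\]
is upper semicontinuous on $\Gamma_i$, because $S_k\to S$ implies $\limsup\mathbf 1_{S_k}\le\mathbf 1_S$.

Let $\mathcal P$ be the weakly$^*$ compact convex set of all $\pi=(\pi_1,\dots,\pi_N)$, where $\pi_i$ is a Borel probability measure on $\Gamma_i$. Let $\Phi$ be the convex set of continuous partitions of unity $\phi=(\phi_1,\dots,\phi_N)$ on $Q$. The nonnegative function
\[
\Lambda(\phi,\pi)=\sum_{i=1}^N\int_{\Gamma_i}I_{\phi_i}\,d\pi_i
\]
satisfies the hypotheses of the minimax theorem.

\textbf{Step 1.} We show that $\inf_\phi\Lambda(\phi,\pi)=0$ for every $\pi\in\mathcal P$. Let $\nu_i$ be the image of $\pi_i\otimes dt$ under $(\ga,a,S,t)\mapsto\ga(t)$. Let $\mu_i$ be the image of the restriction of $\pi_i\otimes dt$ to the closed set $\{t\in S\}$. Then $\Lambda(\phi,\pi)=\sum_i\int\phi_i\,d\mu_i$. Put $\nu=\sum_i\nu_i$.

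Corollary \ref{smooth}, for the Hamiltonian $|p|-1$, gives smooth $\varphi_k\to u$ uniformly on $Q$, with $|X\varphi_k|\le1$ on $Q$. Apply weak compactness and Mazur's lemma in $L^2(\nu)$. After passing to convex combinations of tails and to a subsequence, we may assume that $X\varphi_k\to q_\pi$ $\nu$-a.e., for a Borel map $q_\pi:Q\to D_1$. By Fubini's theorem, for $\pi_i$-a.e. triple we have $X\varphi_k\circ\ga\to q_\pi\circ\ga$ a.e. on $[0,1]$. For such a triple, dominated convergence gives
\[
u(\ga(t))-u(\ga(s))=\int_s^t\sca{q_\pi(\ga),a}\,d\tau\qquad\text{for all }s<t.
\]
Almost every point of $S$ is an accumulation point of $S$. Differentiating \eqref{frag}, we therefore get $\sca{q_\pi(\ga)-p_i,a}\ge\eps$ a.e. on $S$. Since $|a|\le1$, the set $A_i=\{x\in Q:|q_\pi(x)-p_i|<\eps\}$ satisfies $\mu_i(A_i)=0$.

The sets $A_i$ cover $Q$. Given $\delta>0$, choose relatively open sets $O_i\supseteq A_i$ with $\mu_i(O_i)<\delta$. A partition of unity $\phi$ subordinate to $(O_i)$ satisfies $\Lambda(\phi,\pi)<N\delta$.

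\textbf{Step 2.} By the minimax theorem, for each $l\ge1$ there is $\phi^l\in\Phi$ with $\Lambda(\phi^l,\cdot)\le2^{-l}$ on $\mathcal P$. Taking Dirac masses, we see that $I_{\phi^l_i}\le2^{-l}$ on all of $\Gamma_i$. Define the Borel sets
\[
E_i=\Big\{x\in Q:\sum_{l}\phi_i^l(x)=\infty\Big\},\qquad i=1,\dots,N.
\]
They cover $Q$, because $\sum_i\phi^l_i=1$ for each $l$ and $N$ is finite. For every $(\ga,a,S)\in\Gamma_i$ we have $\int_S\sum_l\phi_i^l(\ga)\,dt\le1$. Hence
\begin{equation}\label{null}
S\cap\ga^{-1}(E_i)\ \text{ is a null set for every }(\ga,a,S)\in\Gamma_i.
\end{equation}

\textbf{Step 3.} Let $(\ga,a)\in\Gamma$, and consider the Lipschitz function $f(t)=u(\ga(t))-\int_0^t\sca{p_i,a}\,d\tau$. For a closed interval $R\subseteq[0,1]$ with rational endpoints, let
\[
S_R=\{s\in R:\ f(t)-f(s)\ge\eps(t-s)\text{ for all }t\in R\text{ with }t\ge s\}.
\]
This set is compact and nonempty, and $(\ga,a,S_R)\in\Gamma_i$. The countably many sets $S_R$ cover $\{f'>\eps\}$. So \eqref{null} gives $f'\le\eps$ a.e. on $\ga^{-1}(E_i)$. The same argument for the reversed curve gives $f'\ge-\eps$ a.e. on this set. Let $q_{Q,\eps}(x)=p_i$, where $i$ is the first index with $x\in E_i$. We have proved that
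\begin{equation}\label{approx}
|(u\circ\ga)'-\sca{q_{Q,\eps}(\ga),a}|\le\eps\quad\text{a.e., for every }(\ga,a)\in\Gamma.
\end{equation}

\textbf{Step 4.} Let $Q_k$ be increasing compact subsets of $\Om$ whose interiors cover $\Om$, and let $q_k=q_{Q_k,1/k}$, extended by zero. Let $q(x)$ be a cluster point of $(q_k(x))_k$, chosen in a Borel way. For instance, repeatedly subdivide $[-1,1]^m$ into dyadic cubes, and keep at each stage the first subcube which contains $q_k(x)$ for infinitely many $k$.

Let $\ga:[0,1]\to\Om$ be horizontal, with $|a|\le1$. For a.e. $t$, inequality \eqref{approx} holds at $t$ with $q_k$ and $1/k$, simultaneously for all large $k$. At such $t$, \eqref{cr} holds for every cluster point of $(q_k(\ga(t)))_k$, and in particular for $q(\ga(t))$. General horizontal curves reduce to this case by subdivision and a linear change of parameter.
\end{proof}

\section{Compactness and stability}\label{last}

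In this section we assume (C), and we fix a dense sequence $(y_j)_j$ in $\Om$. By \eqref{equic}, pointwise convergence of optical length functions on $W\times W$ is uniform whenever $W\Subset\Om$.

\subsection{Compactness and density}

\begin{proof}[Proof of Theorem \ref{stab}(i)]
By \eqref{bounds}, \eqref{equic} and the Arzel\`a--Ascoli theorem, a subsequence of $d_{H_k}$ converges locally uniformly to a function $\delta$. It satisfies the triangle inequality, and $0\le\delta\le\alpha d_\Om$. So the functions $u_j=\delta(\cdot,y_j)$ are $\alpha$-Lipschitz for $d_\Om$, and
\begin{equation}\label{supj}
\delta(x,y)=\sup_j\{u_j(x)-u_j(y)\}.
\end{equation}
Let $q_j:\Om\to D_\alpha$ be given by Theorem \ref{chain} for $u_j$. With the notation \eqref{Hs}, let $H=H[s]$, where
\[
s(x,a)=\max\Big\{\frac{|a|}{\alpha},\ \sup_j\sca{-q_j(x),a}\Big\}.
\]
Then $H\in\HH$. By \eqref{cr}, $u_j(x)-u_j(y)\le J_H(\ga)$ for every horizontal curve from $x$ to $y$. Hence $\delta\le d_H$.

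Conversely, let $W$ be small in $\Om$, let $x,y\in W$, and let $L>\delta(x,y)$. For large $k$ there are curves $\ga_k$ from $x$ to $y$, lying in a fixed compact subset of $\Om$, with $J_{H_k}(\ga_k)<L$. Parametrize them on $[0,1]$ so that $\sigma_{H_k}(\ga_k,a_k)\le L$. Then $|a_k|\le\alpha L$, and $d_{H_k}(\ga_k(t),\ga_k(t'))\le L(t'-t)$ for $t<t'$. By Lemma \ref{closed}, a subsequence converges to a horizontal curve $\ga$ from $x$ to $y$ with
\[
|a|\le\alpha L,\qquad\delta(\ga(t),\ga(t'))\le L(t'-t)\quad\text{for }t<t'.
\]
By \eqref{cr} and \eqref{supj}, $\sca{-q_j(\ga),a}=-(u_j\circ\ga)'\le L$ a.e., for every $j$. Thus $s(\ga,a)\le L$ a.e., and $d_H(x,y)\le L$. We conclude that $\delta=d_H$ on $W\times W$, for every $W$ which is small in $\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(ii)]
Choose countably many horizontal curves $\ga_i:[0,1]\to\Om$ which include a minimizing sequence for each $d_H(y_j,y_l)$. Let $\nu=\sum_i2^{-i}(\ga_i)_\#dt$. The map $x\mapsto\sigma_H(x,\cdot)\in C(D_1)$ is Borel. By Lusin's theorem, its restriction to some compact $F_k\subset\Om$ with $\nu(\Om\setminus F_k)<1/k$ is continuous. Put
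\[
s_k(x,a)=\sigma_H(x,a)\ \text{ if }x\in F_k,\qquad s_k(x,a)=\alpha|a|\ \text{ otherwise}.
\]
Then $s_k\ge\sigma_H$ is lower semicontinuous, so $K_k=H[s_k]$ is upper semicontinuous. Moreover, $J_{K_k}(\ga_i)\to J_H(\ga_i)$ for each $i$.

The functions $u_j=d_H(\cdot,y_j)$ are Monge subsolutions for $K_k$ in $\Om$. Take $\chi_k\in C_c(\Om,[0,1])$ such that each compact subset of $\Om$ lies in $\{\chi_k=1\}$ for large $k$. Corollary \ref{smooth} gives smooth functions $\varphi_{jk}$ with $|\varphi_{jk}-u_j|<1/k$ and $K_k(x,X\varphi_{jk}(x))<0$ on the support of $\chi_k$. Let $H_k=H[\tilde s_k]$, where
\[
\tilde s_k(x,a)=\max\Big\{\frac{|a|}{\alpha},\ \max_{j\le k}\sca{-\chi_k(x)X\varphi_{jk}(x),a}\Big\}\le s_k(x,a).
\]
Then $H_k\in\HH$ is continuous. Since $J_{H_k}\le J_{K_k}$, we have $\limsup d_{H_k}\le d_H$ at the points $(y_j,y_l)$, and hence everywhere by \eqref{equic}.

Now let $W$ be small in $\Om$, and let $x,y\in W$. For fixed $j$ and large $k$, $d_{H_k}(x,y)$ can be computed using curves in $\{\chi_k=1\}$. Therefore
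\[
d_{H_k}(x,y)\ge\varphi_{jk}(x)-\varphi_{jk}(y)\ge u_j(x)-u_j(y)-2/k.
\]
Letting $k\to\infty$ and taking the supremum over $j$, we get $\liminf d_{H_k}(x,y)\ge d_H(x,y)$.
\end{proof}

\subsection{Stability}

\begin{proposition}\label{recovery}
Let $H_k\rightsquigarrow H$.
\begin{itemize}
\item[(i)] A locally uniform limit in $U$ of Monge solutions $u_k$ for $H_k$ is a Monge solution for $H$.
\item[(ii)] Let $u$ be a Monge solution for $H$ in $U$, and let $V\Subset U$. Then $u_k=\TT_V^{H_k}u$ is a Monge solution for $H_k$ in $V$, and $u_k\to u$ locally uniformly in $V$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $W$ be a neighbourhood of $x_0$ which is small in $U$ and such that $d_{H_k}\to d_H$ uniformly on $W\times W$. By Proposition \ref{sub}, $u_k(x)-u_k(y)\le d_{H_k}(x,y)$ on $W\times W$. By Proposition \ref{super}, $u_k$ satisfies \eqref{sphere} for $H_k$ whenever $B_r(x_0)\Subset W$. Both inequalities pass to the limit.

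(ii) The functions $u_k$ are finite, so they are solutions by Lemma \ref{value}. They are locally equicontinuous, and they are pointwise bounded by \eqref{bounds}. Let $w$ be the locally uniform limit of a subsequence. By (i), $w$ is a Monge solution for $H$ in $V$. It suffices to prove that $w=u$.

Let $\ga$ be an exit curve of $V$ from $x$, with $|a|\le1$. For $t<T$ we have $u_k(\ga(t))\le\alpha(T-t)+u(\ga(T))$, and so
\[
w(x)\le J_H(\ga)+w(\ga(t))\le J_H(\ga)+\alpha(T-t)+u(\ga(T)).
\]
Letting $t\to T$ and using Lemma \ref{descent}, we get $w\le\TT^H_Vu\le u$.

By Lemma \ref{conf} and the compactness of $\overline V$, there are $\rho>0$ and $\eps_k\to0$ such that
\[
u(y)-u(z)\le d_H(y,z)\le d_{H_k}(y,z)+\eps_k\qquad\text{for }y,z\in\overline V\text{ with }d_\Om(y,z)\le\rho.
\]
Choose exit curves $\ga_k$ from $x$ to points $z_k$ with $J_{H_k}(\ga_k)+u(z_k)\le u_k(x)+1/k$. Their lengths are bounded, so each can be cut into $N$ arcs of length at most $\rho$, with $N$ independent of $k$. Summing over the arcs gives $u(x)\le u_k(x)+1/k+N\eps_k$. Hence $u\le w$.
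\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}(iii)]
One implication is Proposition \ref{recovery}(i). Conversely, assume that limits of solutions are solutions for $H$. By the proof of Theorem \ref{stab}(i), every subsequence has a further subsequence for which there is $K\in\HH$ with $d_{H_k}\to d_K$ on $W\times W$, for every $W$ small in $\Om$. By Lemma \ref{value} and Proposition \ref{recovery}(ii), $d_K(\cdot,y)$ is, locally in $\Om\setminus\{y\}$, a limit of Monge solutions for $H_k$ along this subsequence. It is therefore a Monge solution for $H$, and Lemma \ref{ident} gives $d_K=d_H$. The limit does not depend on the subsequence, so $H_k\rightsquigarrow H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
For continuous $H_k$, viscosity and Monge solutions coincide by Theorem \ref{equiv}. Since \eqref{monge} is local, Proposition \ref{recovery} then shows that $(*)$ holds whenever $H_k\rightsquigarrow H$. The two assertions now follow from parts (ii) and (i) of Theorem \ref{stab}, respectively.
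\end{proof}

\end{document}
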